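\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rd}{\mathcal{R}_d}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}

\title{Maxwell's count and the $d$-dimensional rigidity matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph that is independent in the generic $d$-dimensional rigidity matroid has at most $dn-\binom{d+1}{2}$ edges on any $n\geq d$ of its vertices. This count, due to Maxwell, is not sufficient for independence in any dimension $d\geq 3$. We prove that it becomes sufficient when the additive constant is increased: there is a constant $c=c(d)$ such that a graph is independent whenever each of its $n$-vertex subgraphs is a forest or has at most $dn-c$ edges. In particular, graphs of large girth and maximum degree less than $2d$ are independent. We also prove that Maxwell's count gives the exact rank of every regular graph of sufficiently high cyclic connectivity. Finally we show that $K_{d+2,d+2}$ is the only connected $(d+2)$-regular graph that can satisfy Maxwell's count and be dependent. This solves a problem of Monks and Nixon.
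\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. Assigning a point $p_v\in\R^d$ to each vertex $v$ gives a bar-joint \emph{framework} $(G,p)$. We always take $p$ to be \emph{generic}, meaning that its coordinates are algebraically independent over $\Q$. For a family of vectors $(x_v)_{v\in V}$ we write $x_{uv}=x_v-x_u$.

The \emph{rigidity matrix} of $(G,p)$ is the matrix of the linear map $x\mapsto (p_{uv}\cdot x_{uv})_{uv\in E}$ on $(\R^d)^V$. Its row matroid is the \emph{generic $d$-dimensional rigidity matroid} $\Rd$, and its rank is denoted by $r_d(G)$. We call $G$ \emph{$\Rd$-independent}, \emph{$\Rd$-dependent} or an \emph{$\Rd$-circuit} when $E$ has the corresponding property. Put $D=\binom{d+1}{2}$. A graph on at least $d$ vertices is \emph{$d$-rigid} if $r_d(G)=d|V|-D$. By a theorem of Asimow and Roth \cite{AR}, this holds exactly when $(G,p)$ cannot be continuously deformed without changing an edge length.

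Let $i(X)=i_G(X)$ be the number of edges of $G[X]$. The graph $G$ is \emph{$d$-sparse} if $i(X)\leq d|X|-D$ whenever $|X|\geq d$.

\begin{lemma}[Maxwell \cite{Max}]\label{lem:max}
Every $\Rd$-independent graph is $d$-sparse.
\end{lemma}

The converse holds for $d\leq 2$ \cite{PG,Lam} and fails for all $d\geq 3$. \emph{We assume throughout that $d\geq 3$.} A basic problem is to decide how much of the converse survives. Jackson and Jord\'an recovered it for graphs of small degree.

\begin{theorem}[{\cite[Theorem 3.5]{JJ}}]\label{thm:JJ}
A connected $d$-sparse graph with maximum degree at most $d+2$ and minimum degree at most $d+1$ is $\Rd$-independent.
\end{theorem}

Monks and Nixon \cite{MN} removed the minimum degree hypothesis when $d=3$, confirming a conjecture from \cite{JJ}. Jackson and Jord\'an also found counts that are sufficient with no restriction on the degrees. They showed that $G$ is $\Rd$-independent if $d$ is even and $i(X)\leq\frac{d+2}{2}|X|-(d+1)$ whenever $|X|\geq 2$, and they proved a similar statement for $d=3$. For large $d$ the coefficient of $|X|$ here is about half of Maxwell's. Our main result is a sufficient count with the optimal coefficient $d$.

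\begin{theorem}\label{thm:main}
There is a constant $c=c(d)$ with the following property. If $i(X)\leq d|X|-c$ for every $X\subseteq V$ such that $G[X]$ contains a cycle, then $G$ is $\Rd$-independent.
\end{theorem}

The hypothesis forces the girth to be at least $c/(d-1)$. Some condition that excludes small dense subgraphs is needed, because repeated 2-sums of $K_{d+2}$ give arbitrarily large $\Rd$-circuits of average degree less than $d+3$ (see \cite{GGJN}). The following consequence is immediate.

\begin{corollary}\label{cor:girth}
Let $\varepsilon>0$. If $G$ has girth at least $2c/\varepsilon$ and every subgraph of $G$ has average degree at most $2d-\varepsilon$, then $G$ is $\Rd$-independent. In particular, every graph of girth at least $2c$ and maximum degree at most $2d-1$ is $\Rd$-independent.
\end{corollary}

The bound $2d-1$ is sharp, since every $2d$-regular graph is dependent. Under a connectivity hypothesis we obtain Maxwell's count with its exact constant. A graph $G$ is \emph{cyclically $k$-connected} if any two edge-disjoint subgraphs that have union $G$, and that both contain cycles, have at least $k$ vertices in common.

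\begin{theorem}\label{thm:rank}
There is a constant $k=k(d)$ with the following property. Let $G=(V,E)$ be cyclically $k$-connected. Suppose that all degrees lie between $d+1$ and $2d$, or that all degrees are at least $2d$. Then
$$r_d(G)=\min\left\{|E|,\ d|V|-\tbinom{d+1}{2}\right\}.$$
\end{theorem}

This applies to regular graphs of every degree greater than $d$ (graphs of smaller degree are independent), and in particular to regular expanders of sufficiently large girth.

The closest earlier result that we know is due to Peled \cite{Pel}. He showed that $n$-vertex $r$-regular graphs with few short cycles have rank $(\min\{r/2,d\}+o(1))n$, and that sparse binomial random graphs are independent below the $d$-orientability threshold. Theorem \ref{thm:rank} may also be compared with Vill\'anyi's theorem that $d(d+1)$-connected graphs are $d$-rigid \cite{Vil}, and with the theorem of Krivelevich, Lew and Michaeli that good spectral expanders are $d$-rigid when their degree is a large multiple of $d$ \cite{KLM}. Here degree $2d$ suffices.

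Our last result needs neither girth nor connectivity. Monks and Nixon \cite[Section 5]{MN} asked for an extension of their theorem to $(d+2)$-regular graphs in dimension $d$, allowing finitely many exceptions. There is only one.

\begin{theorem}\label{thm:regular}
A graph of maximum degree at most $d+2$ is $\Rd$-independent if and only if it is $d$-sparse and has no component isomorphic to $K_{d+2,d+2}$.
\end{theorem}

As $K_{5,5}$ is not 3-sparse, the case $d=3$ is the theorem of \cite{MN}. Our proof does not use a computer.

We now collect the standard facts that we need. A \emph{motion} of $G$ is a vector $m$ in the kernel of the rigidity matrix. It is \emph{trivial on $X$} if $m_v=Sp_v+b$ for all $v\in X$, for some skew-symmetric matrix $S$ and vector $b$. A \emph{stress} is a vector $\omega\in\R^E$ with $\sum_{v\in N(u)}\omega_{uv}p_{uv}=0$ for every vertex $u$. Equivalently,
\begin{equation}\label{eq:work}
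\sum_{uv\in E}\omega_{uv}\,p_{uv}\cdot x_{uv}=0\qquad\text{for all }x\in(\R^d)^V.
\end{equation}
Vertices $u,v$ are \emph{linked} if $r_d(G+uv)=r_d(G)$, that is, if $p_{uv}\cdot m_{uv}=0$ for every motion $m$. The linked pairs are the edges of the \emph{closure} $\overline G$, and $G$ is \emph{closed} if $G=\overline G$. Part (b) of the next lemma restates the 0- and 1-extension lemmas.

\begin{lemma}[see \cite{GSS,Whi}]\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] If the vertices of $X$ are pairwise linked, then every motion is trivial on $X$, and a vertex linked to $d$ members of $X$ is linked to all of them. The pair $(S,b)$ of a trivial motion is determined by its values at any $d$ vertices.
\item[(b)] If $v$ has degree $j$, then $r_d(G)\geq r_d(G-v)+\min\{j,d\}$. If $j\geq d+1$ and some two neighbours of $v$ are not linked in $G-v$, then $r_d(G)\geq r_d(G-v)+d+1$.
\item[(c)] Every $\Rd$-circuit is 2-connected and has minimum degree at least $d+1$.
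\end{enumerate}
\end{lemma}

The spaces of motions and stresses have bases with entries in the field $\Q(p)$. Since $p$ is generic, we may regard elements of this field as rational functions of $p$. Any equation between them then holds identically, and can be differentiated.

We end the introduction with an outline. Theorem \ref{thm:regular} is proved in Section \ref{sec:bounded}. The other two theorems follow from a structural result, Theorem \ref{thm:structure}. It says that a union of $\Rd$-circuits with large girth consists of rigid bodies together with a bounded number of further vertices and attachment points per body. To prove it we differentiate a stress and a motion with respect to $p$. This produces a flow on the graph whose values are bilinear forms of bounded rank. In Section \ref{sec:tools} we show that, when the girth is large, all the forms in such a flow vanish on a common subspace of small codimension. In Section \ref{sec:proof} we deduce that the motion is trivial on the neighbourhoods of most vertices.

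\section{Graphs of maximum degree $d+2$}\label{sec:bounded}

We use the following reduction lemma.

\begin{lemma}[{\cite[Lemma 3.3]{JJ}}]\label{lem:reduce}
Let $G$ be $d$-sparse and let $u$ be a vertex of degree $d+1$ whose neighbours of degree at least $d+3$ are pairwise adjacent. Then $u$ has non-adjacent neighbours $v,w$ such that $G-u+vw$ is $d$-sparse.
\end{lemma}

\begin{lemma}\label{lem:conn}
Let $u,b$ be distinct vertices of an $\Rd$-circuit $C$, where $u$ has degree at most $d+2$. Then $C-u-b$ is connected.
\end{lemma}

\begin{proof}
Let $\omega$ be a nowhere zero stress of $C$ and let $X$ be the vertex set of a component of $C-u-b$. By 2-connectivity $X$ meets $N(u)$. For a skew-symmetric matrix $S$, apply \eqref{eq:work} with $x_v=Sp_{bv}$ for $v\in X$ and $x_v=0$ otherwise. This shows that $\sum_{v\in X\cap N(u)}\omega_{uv}p_{uv}$ is orthogonal to $Sp_{bu}$ for every $S$, so it is a multiple of $p_{bu}$. By genericity $|X\cap N(u)|\geq d$. As $2d>d+2$, there is only one component.
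\end{proof}

The next lemma is a variant of \cite[Theorem 2.1]{MN}.

\begin{lemma}\label{lem:sweep}
Let $H$ be a $d$-sparse graph with a vertex $b$ such that $H-b$ is connected. Suppose that every vertex other than $b$ has degree at most $d+2$ in $H$, and that one of them has degree at most $d+1$. Then $H$ is $\Rd$-independent.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices and an $\Rd$-circuit $C\subseteq H$. Some vertex $u\neq b$ has degree $d+1$ in $C$. Otherwise every vertex of $C-b$ has degree $d+2$ in $C$, and the connectivity of $H-b$ shows that the same is true of every vertex of $H-b$.

If $b\notin V(C)$, replace $b$ by any vertex of $C-u$. Lemma \ref{lem:reduce} gives a $d$-sparse graph $C'=C-u+vw$. The graph $C'-b$ is connected by Lemma \ref{lem:conn}, and a neighbour of $u$ other than $v,w,b$ has degree at most $d+1$ in $C'$. So $C'$ is independent by minimality. Then $C$ is independent by Lemma \ref{lem:basic}(b), a contradiction.
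\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Necessity follows from Lemma \ref{lem:max} and the dependence of $K_{d+2,d+2}$ \cite{GSS}. For sufficiency, let $G$ be a $d$-sparse $\Rd$-circuit of maximum degree at most $d+2$. We must show that $G=K_{d+2,d+2}$. By Theorem \ref{thm:JJ}, $G$ is $(d+2)$-regular. Let $\omega$ be a nowhere zero stress with entries in $\Q(p)$.

\begin{claim}\label{cl:closed}
$G$ is closed.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:closed}]
Suppose that $a,b$ are linked and non-adjacent. Call $X$ a \emph{blocker} if $a,b\in X$, $|X|\geq d$ and $i(X)=d|X|-D$. Let $v\in N(a)$. As $G$ is a circuit, $a$ and $b$ are linked in $G-av$, so $G-av+ab$ is dependent. By Lemmas \ref{lem:conn} and \ref{lem:sweep} it is not $d$-sparse. Hence some blocker avoids $v$.

A blocker does not induce a complete graph, so it has at least $d+2$ vertices. By sparsity it then contains at least $d$ neighbours of $a$. Choose a minimal blocker $X$, a vertex $v\in X\cap N(a)$ and a blocker $X'$ avoiding $v$. The set $X\cap X'$ contains $a$, $b$ and at least $d-2$ neighbours of $a$. Moreover
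$$i(X\cap X')\geq i(X)+i(X')-i(X\cup X')\geq d|X\cap X'|-D.$$
So $X\cap X'$ is a blocker, contradicting minimality.
\end{proof}

\begin{claim}\label{cl:sum}
$\sum_{w\in N(v)}\omega_{vw}=0$ for every vertex $v$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sum}]
Put $H=G-v$ and $N=N(v)$. For a motion $m$ of $H$ let $e_{ww'}(m)=p_{ww'}\cdot m_{ww'}$, and define a quadratic form on $\R^N$ by
$$Q_m(z)=\sum_{\{w,w'\}\subseteq N}e_{ww'}(m)z_wz_{w'}.$$
If $Q_m=0$ then $m$ is trivial on $N$, so it extends to a motion of $G$. By sparsity $N$ is not a clique, so Claim \ref{cl:closed} gives a motion $m$ that extends and has $Q_m\neq0$. Since $r_d(G)=r_d(H)+d+1$, some motion $m'$ of $H$ does not extend. It follows that $Q_m$ and $Q_{m'}$ are linearly independent.

Suppose that $s=\sum_{w\in N}\omega_{vw}\neq0$ and put $\lambda_w=\omega_{vw}/s$. Then $\sum\lambda_w=1$ and $\sum\lambda_wp_w=p_v$. Applying \eqref{eq:work} to a motion $m$ of $H$, extended by $m_v=0$, gives
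$$Q_m(\lambda)=\sum_{w\in N}\lambda_w\,p_{vw}\cdot m_w=0.$$
Now vary $p_v$ and keep the other points fixed. The rational map $(\tau,p_v)\mapsto\tau\lambda$ from $\R^{d+1}$ to $\R^{d+2}$ is generically injective. So the polynomials vanishing on its image form a prime ideal of height one, which is principal. Its generator divides two linearly independent quadratic forms, and is therefore a linear form $\sum\beta_wz_w$. Thus
$$Q_m(z)=\Big(\sum\beta_wz_w\Big)\Big(\sum y_w(m)z_w\Big)$$
for linear functionals $y_w$ on the motions of $H$. Since $Q_m$ has no square terms, $\beta_wy_w=0$ for all $w$.

As $\sum\beta_w\lambda_w=0$ and $\lambda$ is nowhere zero, there are distinct $a,a'\in N$ with $\beta_a,\beta_{a'}\neq0$. There are also $w_1,w_2\in N$ such that $y_{w_1},y_{w_2}$ are linearly independent. Comparing coefficients gives
$$e_{w_ja}=\beta_ay_{w_j},\qquad e_{w_ja'}=\beta_{a'}y_{w_j},\qquad e_{w_1w_2}=0\qquad(j=1,2).$$
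By Claim \ref{cl:closed}, $w_1w_2$ is an edge. The graph $H+w_1a+w_2a$ is independent, so
\begin{equation}\label{eq:two}
i_H(X)\leq d|X|-D-2\quad\text{whenever }a,w_1,w_2\in X\text{ and }|X|\geq d.
\end{equation}

The graph $H_j=H+w_ja+w_ja'$ is dependent, and each of its circuits contains both new edges. By Lemmas \ref{lem:conn} and \ref{lem:sweep}, with $b=w_j$, it is not $d$-sparse. Let $X_j$ be a minimal set violating $d$-sparsity in $H_j$. Then $a,w_j\in X_j$ and $i_H(X_j)\geq d|X_j|-D-1$. By \eqref{eq:two}, $w_2\notin X_1$ and $w_1\notin X_2$. By minimality $a$ has degree at least $d+1$ in $H_j[X_j]$, so $X_j$ contains at least $d$ of the $d+1$ neighbours of $a$ in $H$. Hence $|X_1\cap X_2|\geq d$. Counting the edge $w_1w_2$, we obtain
$$i_H(X_1\cup X_2)\geq i_H(X_1)+i_H(X_2)-i_H(X_1\cap X_2)+1\geq d|X_1\cup X_2|-D-1,$$
which contradicts \eqref{eq:two}.
\end{proof}

For a set $X$ of $d+1$ vertices, let $[X]$ be the determinant of the vectors $(p_w,1)$, $w\in X$. These are irreducible polynomials, and no two are proportional. By Claim \ref{cl:sum}, $(\omega_{vw})_{w\in N(v)}$ is an affine dependence of the $d+2$ points $p_w$. So $\omega_{vw}=\pm\gamma_v[N(v)-w]$ for some $\gamma_v\neq0$.

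Let $v_1v_2\dots v_n$ be an induced cycle. Evaluating the product of $\omega$ over its edges in two ways gives
$$\prod_i[N(v_i)-v_{i+1}]=\pm\prod_i[N(v_i)-v_{i-1}].$$
By unique factorisation, each set $N(v_i)-v_{i+1}$ equals some $N(v_j)-v_{j-1}$. Intersecting with the cycle gives $v_{i-1}=v_{j+1}$. Therefore $v_i$ and $v_{i-2}$ have the same neighbours outside the cycle.

In particular, the vertices of a triangle have the same closed neighbourhood. If a vertex lay in a triangle then so would every edge at that vertex, and $G$ would be $K_{d+3}$, which is not $d$-sparse. So $G$ is triangle-free and its 4-cycles are induced. Hence two vertices with two common neighbours have the same neighbourhood. This applies to the vertices $v_1,v_3$ of any induced cycle, and then to any two members of $N(v_1)=N(v_3)$. Thus $G=K_{d+2,d+2}$.
\end{proof}

\section{Clusters and flows}\label{sec:tools}

\subsection{Counting clusters}

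A \emph{cluster} of $G$ is a maximal set of pairwise linked vertices. A cluster $Y$ is a \emph{body} if $G[Y]$ contains a cycle. A vertex is \emph{shared} if it lies in more than one cluster. Note that if a vertex of a cluster $Y$ is not shared, then all its neighbours lie in $Y$.

Put $\kappa=3\binom{d+2}{2}$ and $c_0=\kappa2^\kappa$. The first paragraph of the next proof is Vill\'anyi's random ordering argument \cite{Vil}, in a simple form with a weaker constant.

\begin{lemma}\label{lem:cliques}
The sizes of the maximal cliques of a closed graph $H$ sum to at most $c_0|V(H)|$.
\end{lemma}

\begin{proof}
We first show that some vertex has degree less than $\kappa$ or has a complete neighbourhood. Suppose not, and build $H$ by adding its vertices in a uniformly random order. For a vertex $v$ of degree $n$, the number $j$ of earlier neighbours is uniform on $\{0,\dots,n\}$. So $\min\{j,d\}$ has mean $d-D/(n+1)$, and $j\leq d$ with probability $(d+1)/(n+1)$. Two given non-adjacent neighbours of $v$, which are not linked, both precede $v$ with probability $1/3$. By Lemma \ref{lem:basic}(b), the expected increase in rank when $v$ is added is at least
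$$d+\frac13-\frac{D+d+1}{n+1}>d.$$
This gives $r_d(H)>d|V(H)|$, which is impossible.

Let $v$ be such a vertex and apply induction to the closed graph $H-v$. The maximal cliques of $H$ that avoid $v$ remain maximal in $H-v$. If $v$ has degree less than $\kappa$, then those containing $v$ have total size at most $c_0$. Otherwise $v$ lies in a single maximal clique $Y$, and $Y-v$ is a further maximal clique of $H-v$ by Lemma \ref{lem:basic}(a). In both cases, deleting $v$ reduces the sum by at most $c_0$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $G$ have minimum degree at least $d+1$ and bodies $Y_1,\dots,Y_t$. Let $Z$ be the set of shared vertices and $E'$ the set of edges contained in no body.
\begin{enumerate}
\item[(a)] If a cluster $Y$ is not a body, then $Y\subseteq Z$ or $|Y\cap Z|\geq d+1$.
\item[(b)] $|E'|\leq2c_0|Z|$ and $\sum_j|Y_j\cap Z|\leq c_0|Z|+dt$.
\end{enumerate}
\end{lemma}

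\begin{proof}
Let $Y$ be a cluster that is not a body. The vertices of $Y\setminus Z$ have degree at least $d+1$ in the forest $G[Y]$. If there are any, then this forest has at least $\max\{d+1,|Y\setminus Z|\}$ leaves, all of them in $Z$. This proves (a), and shows that $i(Y)\leq|Y|\leq2|Y\cap Z|$.

If a cluster $Y$ satisfies $Y\subseteq Z$ or $|Y\cap Z|\geq d$, then it is the only cluster containing $Y\cap Z$. These clusters therefore meet $Z$ in distinct maximal cliques of the closed graph $\overline G[Z]$. Both bounds in (b) now follow from Lemma \ref{lem:cliques}.
\end{proof}

\subsection{Flows of bilinear forms}

The next lemma is a form of the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}. The idea of using such a change of norm to bound a dimension comes from work on Sylvester--Gallai problems; see Dvir and Hu \cite{DH} for arrangements of subspaces. We include a proof.

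\begin{lemma}\label{lem:scale}
Let $L_1,\dots,L_N$ be subspaces of $\R^n$. Suppose that $\sum_j\dim(L_j\cap F)<\Lambda\dim F$ for every non-zero subspace $F$. Then there is a Euclidean norm on $\R^n$ such that
$$\Big\|\sum_jy_j\Big\|^2\leq\Lambda\sum_j\|y_j\|^2\qquad\text{for all }y_j\in L_j.$$
\end{lemma}

\begin{proof}
We may assume that each $L_j$ is non-zero. Let the columns of $B_j$ be a basis of $L_j$. For a positive definite matrix $S$ put $\Pi_j(S)=B_j(B_j^TS^{-1}B_j)^{-1}B_j^T$. Then $S^{-1/2}\Pi_j(S)S^{-1/2}$ is the orthogonal projection onto $S^{-1/2}L_j$, so $0\preceq\Pi_j(S)\preceq S$ in the positive semidefinite order. Inversion reverses this order, so $\Pi_j$ preserves it. Hence the sequence
$$S_0=I,\qquad S_{i+1}=I+\Lambda^{-1}\sum_j\Pi_j(S_i)$$
is increasing.

Suppose it is unbounded. Along a subsequence, $S_i/\tr S_i\to S\neq0$ and $\Pi_j(S_i)/\tr S_i\to X_j$ for each $j$, where $0\preceq X_j\preceq S\preceq\Lambda^{-1}\sum_{j'}X_{j'}$. Let $F$ be the range of $S$. The range of $X_j$ lies in $L_j\cap F$. Restrict to $F$, multiply on both sides by $S^{-1/2}$ and take traces. This gives $\Lambda\dim F\leq\sum_j\dim(L_j\cap F)$, contrary to the hypothesis.

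So the sequence converges to a positive definite $S$ with $\sum_j\Pi_j(S)\preceq\Lambda S$. For the norm $\|y\|^2=y^TS^{-1}y$, the orthogonal projections $P_j$ onto $L_j$ satisfy $\sum_j\|P_jy\|^2\leq\Lambda\|y\|^2$. If $y=\sum_jy_j$, then $\|y\|^2\leq\sum_j\|P_jy\|\,\|y_j\|$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $G$ have girth at least $g$ and let $T$ be a finite-dimensional real vector space. Suppose that each ordered pair $(u,v)$ of adjacent vertices carries a bilinear form $\sigma_{uv}$ on $T$, with
$$\sigma_{vu}=-\sigma_{uv}\qquad\text{and}\qquad\sum_{v\in N(u)}\sigma_{uv}=0\quad\text{for all }u.$$
Let $n$ be the sum, over the edges, of the ranks of these forms. Then $T$ has a subspace $T'$ of codimension at most $2n/\sqrt g$ such that every $\sigma_{uv}$ vanishes on $T'\times T'$.
\end{proposition}

\begin{proof}
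Orient the edges and put $\Lambda=\sqrt g$. For a subspace $W\subseteq T$, let $n(W)$ be the sum of the ranks of the forms restricted to $W\times W$. Choose $W$ to minimise $n(W)+\Lambda\codim W$ and, subject to this, to have least dimension. Then $\codim W\leq n/\Lambda$.

Let $L_e=\{\sigma_e(x,\cdot):x\in W\}\subseteq W^*$. For a non-zero subspace $F\subseteq W^*$, passing from $W$ to the annihilator of $F$ reduces the rank of $\sigma_e$ by at least $\dim(L_e\cap F)$. By the choice of $W$ we have $\sum_e\dim(L_e\cap F)<\Lambda\dim F$. Give $W^*$ the norm from Lemma \ref{lem:scale}, and let $U$ be the image of the linear map $x\mapsto(\sigma_e(x,\cdot))_{e\in E}$ from $W$ to the orthogonal direct sum $\bigoplus_eL_e$.

Take $y\in U$ and an edge $e=uv$. Let $B_i$ be the set of vertices within distance $i$ of $u$ in $G-e$. For $0\leq i\leq g-2$ we have $v\notin B_i$. Summing the flow condition over $B_i$ expresses $y_e$ as a signed sum of the vectors $y_f$, where $f\neq e$ runs over the edges from $B_i$ to $B_{i+1}\setminus B_i$. These $g-1$ sets of edges are disjoint. Applying the inequality of Lemma \ref{lem:scale} to each of them, and to $\{e\}$, gives $g\|y_e\|^2\leq\Lambda\|y\|^2$.

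It follows that the orthogonal projection onto $U$ sends each unit vector of a summand $L_e$ to a vector of squared length at most $\Lambda/g$. Summing over an orthonormal basis of such vectors gives $\dim U\leq\Lambda n/g$. The kernel $T'$ of the map $W\to U$ has the required properties.
\end{proof}

\section{Main results}\label{sec:proof}

Both remaining theorems will be deduced from the following statement.

\begin{theorem}\label{thm:structure}
There are constants $g$ and $c_1$, depending only on $d$, with the following property. Let $G$ be a union of $\Rd$-circuits, with girth at least $g$ and with $t$ bodies. Then $G$ has at most $c_1t$ shared vertices.
\end{theorem}

We will take
$$h=32d(d+2)c_0,\quad\ell=h^2+1,\quad M=(1+2d\ell)^{\ell+1},\quad g=(2hM)^2,\quad c_1=2(d+2)MD.$$
Until Theorem \ref{thm:structure} is proved, $G$ is a graph satisfying its hypotheses, and $Z$ and $E'$ are as in Lemma \ref{lem:count}. Note that $G$ has minimum degree at least $d+1$.

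\subsection{Differentiating a stress and a motion}

A vector space over an infinite field is not a finite union of proper subspaces. So we may choose, with entries in $\Q(p)$, a nowhere zero stress $\omega$ and a motion $m$ such that $p_{uv}\cdot m_{uv}\neq0$ for every pair $u,v$ that is not linked. Put $\phi_v=(p_v,m_v)$, and give $\R^d\times\R^d$ the symmetric bilinear form
$$\langle(a,b),(a',b')\rangle=a\cdot b'+a'\cdot b.$$
Then
\begin{equation}\label{eq:linked}
u\text{ and }v\text{ are linked if and only if }\langle\phi_{uv},\phi_{uv}\rangle=0.
\end{equation}
For $x\in(\R^d)^V$, let $\partial_x$ denote the derivative at $p$ in the direction $x$, so that $\partial_x\phi_v=(x_v,\partial_xm_v)$. Differentiating \eqref{eq:linked} gives
\begin{equation}\label{eq:diff}
\langle\phi_{uv},\partial_x\phi_u\rangle=\langle\phi_{uv},\partial_x\phi_v\rangle\quad\text{whenever }u\text{ and }v\text{ are linked.}
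\end{equation}
For adjacent $u,v$ put $\psi_{uv}=\omega_{uv}\phi_{uv}$ and define
$$\sigma_{uv}(x,y)=\langle\partial_x\psi_{uv},\partial_y\phi_u\rangle-\langle\partial_y\psi_{uv},\partial_x\phi_u\rangle.$$
This bilinear form has rank at most $4d$. It plays the part of the Wronskian in Green's identity.

\begin{lemma}\label{lem:isflow}
We have $\sigma_{vu}=-\sigma_{uv}$, and $\sum_{v\in N(u)}\sigma_{uv}=0$ for every $u$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff}, $\langle\partial_x\psi_{uv},\partial_y\phi_{uv}\rangle=\omega_{uv}\langle\partial_x\phi_{uv},\partial_y\phi_{uv}\rangle$, which is symmetric in $x$ and $y$. As $\psi_{vu}=-\psi_{uv}$, this gives $\sigma_{uv}+\sigma_{vu}=0$.

Next, differentiate $p_{uv}\cdot m_{uv}=0$, multiply by $\omega_{uv}$ and sum over $E$. The terms involving $\partial_xm$ cancel by \eqref{eq:work}, leaving $\sum_{uv\in E}\omega_{uv}\,x_{uv}\cdot m_{uv}=0$ for all $x$. Thus $\omega$ is in equilibrium for $m$ as well as for $p$. (This is the infinitesimal form of an observation of Connelly \cite{Con}; see also \cite{GHT}.) Hence $\sum_{v\in N(u)}\psi_{uv}=0$ for every $u$, and differentiating this gives the second assertion.
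\end{proof}

Let $T$ be a subspace of $(\R^d)^V$. We use the following terms.
\begin{itemize}
\item A vertex $v$ is \emph{fixed} by $T$ if $\partial_x\phi_v=0$ for all $x\in T$.
\item A vertex $v$ is \emph{tame} for $T$ if $\partial_x\phi_v=0$ for all $x\in T$ with $x_v=0$.
\item A set $X\subseteq V$ is \emph{free} in $T$ if the projection $T\to(\R^d)^X$ is onto.
\end{itemize}
Fixed vertices are tame, and being fixed or tame is inherited by subspaces of $T$. All codimensions of such subspaces are taken in $(\R^d)^V$ unless we say otherwise.

\begin{lemma}\label{lem:T0}
There is a subspace $T_0$ of codimension at most $Dt+8d|E'|/\sqrt g$ such that every $\sigma_{uv}$ vanishes on $T_0\times T_0$ and every vertex in a body is tame for $T_0$.
\end{lemma}

\begin{proof}
A body $Y$ has at least $g$ vertices. So $m_v=S_Yp_v+b_Y$ on $Y$ for a unique skew-symmetric $S_Y$ and vector $b_Y$, and these have entries in $\Q(p)$. The conditions $\partial_xS_Y=0$ and $\partial_xb_Y=0$, for all bodies $Y$, define a subspace $T$ of codimension at most $Dt$.

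For $x\in T$ and $v\in Y$ we have $\partial_x\phi_v=(x_v,S_Yx_v)$, so $v$ is tame. If $uv$ is an edge in $Y$, then $\partial_x\phi_u$ and $\partial_x\psi_{uv}$ lie in $\{(a,S_Ya):a\in\R^d\}$, on which $\langle\cdot,\cdot\rangle$ vanishes. So only the edges of $E'$ carry non-zero forms on $T$. Now apply Proposition \ref{prop:flow}, with $n\leq4d|E'|$.
\end{proof}

\subsection{Tame vertices}

Our next aim is to make every vertex tame while controlling the codimension. For $X\subseteq V$ write $T[X]=\{x\in T:x_v=0\text{ for all }v\in X\}$.

\begin{lemma}\label{lem:free}
For every subspace $T$ and positive integer $s$, there is a set $X$ with $|X|\leq s\codim T$ such that every set of at most $s$ vertices outside $X$ is free in $T[X]$.
\end{lemma}

\begin{proof}
Start with $X=\emptyset$. If a set $X'$ of at most $s$ vertices outside $X$ is not free in $T[X]$, add it to $X$. This lowers $\dim T[X]$ by less than $d|X'|$, so it lowers the codimension of $T[X]$ in $(\R^d)^{V\setminus X}$. The process therefore stops after at most $\codim T$ steps.
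\end{proof}

\begin{lemma}\label{lem:local}
Let $T\subseteq T_0$ and let $u$ be a vertex that is not tame for $T$. Let $A$ be the set of neighbours of $u$ that are not fixed by $T$, and suppose that $A\cup\{u\}$ is free in $T$. Then:
\begin{enumerate}
\item[(a)] the space $K=\{\partial_xm_u:x\in T,\ x_u=0\}$ has dimension one;
\item[(b)] for all but at most one $v\in A$, the vector $p_{uv}$ is not orthogonal to $K$, the vertex $v$ is not tame for $T$, and $\phi_{uv}=\partial_x\phi_v$ for some $x\in T$;
\item[(c)] some neighbour of $u$ is fixed by $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\dim K\geq1$ and $T'=\{x\in T:\partial_x\phi_u=0\}$. Then $T'$ has codimension $j$ in $T[\{u\}]$. By freeness, its projection $P$ to $(\R^d)^A$ has codimension at most $j$ there.

For $x\in T'$ and $v\in N(u)$ write $\partial_x\psi_{uv}=(a_v,b_v)$. Thus
$$a_v=(\partial_x\omega_{uv})p_{uv}+\omega_{uv}x_v\qquad\text{and}\qquad\sum_{v\in N(u)}a_v=0.$$
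For all $y\in T$ we have $0=\sigma_{uv}(x,y)=a_v\cdot\partial_ym_u+b_v\cdot y_u$. Taking $y_u=0$, and then $y_u$ arbitrary, shows that
\begin{equation}\label{eq:force}
a_v\in K^\perp,\qquad\text{and if }a_v=0\text{ then }b_v=0.
\end{equation}

(a) If $z$ is a fixed neighbour of $u$, then $p_{uz}\in K^\perp$ by \eqref{eq:diff}. By genericity there are at most $d-j$ such neighbours, so $|A|\geq j+1$. By \eqref{eq:force}, each $x\in T'$ has $x_v\in K^\perp+\R p_{uv}$ for every $v\in A$, and this space has codimension at least $j-1$ in $\R^d$. Hence $(j+1)(j-1)\leq j$, and so $j=1$.

(b) Call $v\in A$ \emph{regular} if $x_v$ takes all values in $\R^d$ as $x$ ranges over $T'$. If some $w\in A$ is not regular, then $P$ is defined by a single linear condition on $x_w$, and all other members of $A$ are regular.

Let $v$ be regular. Then $K^\perp+\R p_{uv}=\R^d$, so $p_{uv}\notin K^\perp$. Take $y\in T$ with $y_u=0$ and $\partial_ym_u\neq0$. After subtracting an element of $T'$ we may assume that $y_v=0$. Now \eqref{eq:diff} gives $p_{uv}\cdot\partial_ym_v=p_{uv}\cdot\partial_ym_u\neq0$, so $v$ is not tame.

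Next take $x\in T'$ with $x_v=p_{uv}$. Then $a_v=(\partial_x\omega_{uv}+\omega_{uv})p_{uv}$ lies in $K^\perp$. So $\partial_x\omega_{uv}=-\omega_{uv}$ and $a_v=0$. By \eqref{eq:force},
$$0=\partial_x\psi_{uv}=\omega_{uv}(\partial_x\phi_v-\phi_{uv}).$$

(c) Suppose that $A=N(u)$. Fix a regular $v$ and consider those $x\in T'$ with $x_w=0$ for all $w\in A-v$. For each such $w$ the vector $a_w$ is a multiple of $p_{uw}$, and it is zero if $w$ is regular, by \eqref{eq:force}. If all neighbours are regular, then $\sum a_w=0$ gives $x_v\in\R p_{uv}$, although $x_v$ ranges over a space of dimension at least $d-1\geq2$. If $w$ is not regular, then it gives $x_v\in\R p_{uv}+\R p_{uw}$, although $x_v$ ranges over all of $\R^d$. Both cases are impossible.
\end{proof}

\begin{proposition}\label{prop:tame}
There is a subspace $T_*$ of codimension at most $M\codim T_0+4d|E'|/h$ for which every vertex is tame.
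\end{proposition}

\begin{proof}
Put $X_0=\emptyset$. For $i=1,\dots,\ell+1$, let $X_i$ be the set given by Lemma \ref{lem:free} for $T_{i-1}$ and $s=\ell$, and let $T_i$ be the largest subspace of $T_{i-1}$ that fixes every vertex of $X_i$. Then $\codim T_i\leq(1+2d\ell)\codim T_{i-1}$. Also $X_{i-1}\subseteq X_i$, because a fixed vertex is not free.

Call a vertex that lies in no body \emph{heavy} if its degree exceeds $h$, and \emph{light} otherwise. All edges at such a vertex belong to $E'$, so there are at most $2|E'|/h$ heavy vertices. Let $T_*$ be the largest subspace of $T_{\ell+1}$ that fixes them all. Its codimension satisfies the stated bound.

Suppose that $u$ is not tame for $T_*$, and take $y\in T_*$ with $y_u=0$ and $\partial_ym_u\neq0$. Then $u$ is light. Let $B$ consist of $u$, its neighbours, and the neighbours of its light neighbours. Since $|B|\leq h^2+1=\ell$, there is an index $i\geq1$ with $B\cap X_i=B\cap X_{i-1}$. Put $T=T_{i-1}[X_i]$, so that $T_*\subseteq T\subseteq T_0$. The vertices of $B\cap X_i$ are fixed by $T$, and $B\setminus X_i$ is free in $T$. So Lemma \ref{lem:local} applies to $T$ at $u$, and at every light neighbour of $u$ that is not tame for $T$.

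Let $v$ be a neighbour of $u$ with the properties in Lemma \ref{lem:local}(b). It is not tame for $T$, so it lies in no body. It is not heavy, because $\langle\phi_{uv},\partial_y\phi_v\rangle=p_{uv}\cdot\partial_ym_u\neq0$. Hence $v$ is light, and by Lemma \ref{lem:local}(c) it has a neighbour $z$ that is fixed by $T$. Choose $x\in T$ with $\partial_x\phi_v=\phi_{uv}$. Then \eqref{eq:diff}, applied to $vz$, gives $\langle\phi_{vz},\phi_{uv}\rangle=0$. As $\phi_{uz}=\phi_{uv}+\phi_{vz}$, it follows from \eqref{eq:linked} that $u$ and $z$ are linked.

Thus, with at most one exception, each neighbour of $u$ is fixed by $T$ or is adjacent to a fixed vertex that is linked to $u$. These fixed vertices differ from $u$, and they are distinct because $G$ has girth at least five. So $u$ is linked to at least $d$ vertices $z$ that are fixed by $T$. For each of them \eqref{eq:diff} gives $p_{uz}\cdot\partial_ym_u=0$. Hence $\partial_ym_u=0$, a contradiction.
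\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Lemma \ref{lem:free} to $T_*$ with $s=d+2$ to obtain a set $X$, and put $T=T_*[X]$.

\begin{claim}\label{cl:shared}
$Z\subseteq X$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:shared}]
Let $u\notin X$. Since $u$ is tame, there is a real matrix $S$ with $\partial_xm_u=Sx_u$ for all $x\in T$. Given $\xi\in\R^d$ and a set $W\subseteq V-u$ of at most $d+1$ vertices, we can choose $x\in T$ with $x_u=\xi$ and $x_w=0$ for all $w\in W$. As every vertex is tame, $\partial_x\phi_w=0$ for all $w\in W$.

First take $W=\{w\}$, where $w$ is linked to $u$. Then \eqref{eq:diff} gives $p_{uw}\cdot S\xi+m_{uw}\cdot\xi=0$ for all $\xi$. So
\begin{equation}\label{eq:affine}
m_{uw}=-S^Tp_{uw}\quad\text{for every }w\text{ linked to }u.
\end{equation}
Now let $W$ consist of $d+1$ neighbours of $u$, and let $\alpha$ be the affine map with $\alpha(p_w)=m_w$ for $w\in W$. Its coefficients lie in $\Q(p)$. By \eqref{eq:affine}, its linear part is $-S^T$ and $\alpha(p_u)=m_u$. Differentiating the equations $\alpha(p_w)=m_w$ in the direction $x$ shows that $\partial_x\alpha$ vanishes at $d+1$ affinely independent points, so $\partial_x\alpha=0$. Differentiating $\alpha(p_u)=m_u$ then gives $-S^T\xi=S\xi$.

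Hence $S$ is skew-symmetric. By \eqref{eq:affine} and \eqref{eq:linked}, any two vertices linked to $u$ are linked to each other. So $u$ is not shared.
\end{proof}

Lemma \ref{lem:T0}, Proposition \ref{prop:tame} and the bound $|E'|\leq2c_0|Z|$ of Lemma \ref{lem:count} now give
$$|Z|\leq(d+2)\left(MDt+\frac{16dMc_0}{\sqrt g}|Z|+\frac{8dc_0}{h}|Z|\right)=\frac{c_1t}{2}+\frac{|Z|}{4}+\frac{|Z|}{4}.$$
Therefore $|Z|\leq c_1t$.
\end{proof}

Put $c_2=c_0c_1+d$ and $c_3=dc_2+D$. For a non-empty graph as in Theorem \ref{thm:structure}, Lemma \ref{lem:count}(b) gives
\begin{equation}\label{eq:bodies}
t\geq1\qquad\text{and}\qquad\sum_{j=1}^t|Y_j\cap Z|\leq c_2t.
\end{equation}
Indeed, $t=0$ would imply that $Z$ is empty, and hence that $E=E'$ is empty.

\begin{corollary}\label{cor:dense}
Let $G$ be $\Rd$-dependent with girth at least $g$. Then there is a set $Y$ of pairwise linked vertices such that $G[Y]$ contains a cycle and $i(Y)\geq d|Y|-c_3$.
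\end{corollary}

\begin{proof}
We may assume that $G$ is an $\Rd$-circuit. By \eqref{eq:bodies} it has a body $Y$ with $|Y\cap Z|\leq c_2$. A motion of $G[Y]$ that vanishes on $Y\cap Z$ extends by zero to a motion of $G$, and is therefore trivial on $Y$. So the motions of $G[Y]$ form a space of dimension at most $dc_2+D$. Hence $i(Y)\geq r_d(G[Y])\geq d|Y|-c_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c=\max\{dg,c_3+1\}$. Applied to the vertex set of a cycle, the hypothesis shows that $G$ has girth at least $g$. By Corollary \ref{cor:dense}, $G$ cannot be $\Rd$-dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Take $k>\max\{g,\,2c_3,\,c_2+2dc_1+2D\}$. Deleting the edges of a cycle from $G$ leaves minimum degree at least two, and so leaves a cycle. Hence $G$ has girth at least $k$. If $G$ is independent then the formula follows from Lemma \ref{lem:max}. So we assume that $G$ is dependent and prove that it is $d$-rigid. For $Y\subseteq V$, let $b(Y)$ be the number of vertices of $Y$ that have a neighbour outside $Y$.

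\begin{claim}\label{cl:boundary}
There is a set $Y$ of pairwise linked vertices such that $G[Y]$ contains a cycle and $b(Y)<k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:boundary}]
If all degrees are at most $2d$, then the set in Corollary \ref{cor:dense} has $b(Y)\leq2d|Y|-2i(Y)\leq2c_3$.

Suppose that all degrees are at least $2d$. Let $G_0=(V_0,E_0)$ be the union of the $\Rd$-circuits of $G$. Let $Y_1,\dots,Y_t$ be its bodies and $Z$ its set of shared vertices. By Lemma \ref{lem:count}(a), a motion of $G_0$ that vanishes on $Z$ and on every body is zero. Thus
$$r_d(G_0)\geq d|V_0|-d|Z|-Dt\geq d|V_0|-(dc_1+D)t.$$
Let $s$ be the number of vertices of $V_0$ incident with $E\setminus E_0$. The edges of $E\setminus E_0$ lie in no circuit, and there are at least $d|V\setminus V_0|+s/2$ of them. Therefore
$$d|V|\geq r_d(G)=|E\setminus E_0|+r_d(G_0)\geq d|V|+s/2-(dc_1+D)t.$$
A vertex of $Y_j\setminus Z$ lies in no other body, and it contributes to $b(Y_j)$ only if it is incident with $E\setminus E_0$. So \eqref{eq:bodies} gives $\sum_jb(Y_j)\leq c_2t+s<kt$, and one of the bodies will do.
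\end{proof}

By cyclic connectivity, the edges with an end outside $Y$ form a forest. Let $Y'$ be a cluster of $G$ containing $Y$. If $Y'\neq V$, then the forest $G-Y'$ has a vertex of degree at most one. This vertex has at least $d$ neighbours in $Y'$, contradicting Lemma \ref{lem:basic}(a). So $Y'=V$ and $G$ is $d$-rigid.
\end{proof}

A graph is \emph{globally rigid} in $\R^d$ if its generic frameworks are determined up to isometry by their edge lengths. Tanigawa \cite{Tan} proved that this holds whenever $G-v$ is $d$-rigid for every vertex $v$.

\begin{corollary}
Every cyclically $(k+1)$-connected regular graph of degree at least $2d$ is globally rigid in $\R^d$.
\end{corollary}

\begin{proof}
Each graph $G-v$ satisfies the hypotheses of Theorem \ref{thm:rank} and has at least $d(|V|-1)-d$ edges, so it is $d$-rigid.
\end{proof}

\section{Concluding remarks}

Our constants are doubly exponential in $d^2$, and we have not tried to optimise them. The constant in Theorem \ref{thm:main} cannot be lowered to $\binom{d+1}{2}$, however large the girth. To see this, glue two copies of an independent $d$-rigid graph of large girth at two distant vertices. The result is $d$-sparse and has large girth, but it is dependent because the glued pair is linked in both copies. It would be interesting to know whether a constant of order $d^2$ suffices once the girth is large enough.

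We also do not know the least girth that forces independence for graphs of maximum degree $2d-1$. The graph $K_{d+2,d+2}$ shows that girth four is not enough. Is there a bound that does not depend on $d$?

Finally, Theorem \ref{thm:regular} implies that there are only finitely many $\Rd$-circuits of maximum degree at most $d+2$, while chains of 2-sums of $K_{d+2}$ give infinitely many of maximum degree $2d$. For large $d$, we leave open the degree at which this change occurs.

\end{document}
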